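\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\newcommand{\Z}{{\cal Z}_p}
\newcommand{\J}{{\cal J}}
\newcommand{\red}{Z^{\rm red}}
\newcommand{\ep}{\varepsilon}
\newcommand{\p}{\partial}

\begin{document}

\title{\bf Conformal Matrix Models and Two-Dimensional Gravity without a Continuum Limit}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We prove that, for every $p$, the reduced {\it conformal multi-matrix model} (CMM) reproduces the partition function $\Z$ of the $(p,q)$-series of 2d gravity {\it exactly}, before any continuum limit is taken. With star-shaped contours the model splits into $p$ factors. After an explicit linear change of times, each factor equals $\Z$ times the exponential of a quadratic polynomial, to all genera. Such an identity was known for $p=2$, as a form of the Hodge--GUE correspondence. As a consequence we prove the formula of Kharchev, Marshakov, Mironov, Morozov and Pakuliak for the continuum limit of the $p$-th root of CMM, whose derivation for $p>2$ rested on an assumption.
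\end{abstract}

\section{Introduction}

The $(p,q)$ minimal models with a fixed $p$, coupled to 2d gravity, are all described by one function $\Z[T]$ \cite{FKN}. It has two basic properties:

(i) it is a $\tau$-function of the KP hierarchy and does not depend on the times $T_p,T_{2p},\ldots$;

(ii) it satisfies $W_p$-constraints built from a twisted scalar field.

\noindent The same function is the partition function of the Generalized Kontsevich Model (GKM) \cite{GKM,AvM} and the generating function of Witten's $p$-spin intersection numbers \cite{FSZ}.

In \cite{CMM} it was proposed to obtain $\Z$ from conformal multi-matrix models, the eigenvalue integrals made of screening charges \cite{MMM}. The main formula of \cite{CMM} is
\begin{equation}\label{lim}
\lim_{N\to\infty}\big(\red_N\big)^{1/p}=\Z[T].
\end{equation}
Here the potentials are reduced to functions of $u^p$, the times are expressed through Kazakov variables, and the exponential of a quadratic form is removed. For $p=2$ this goes back to \cite{MMMM}. For $p>2$ the derivation is conditional. The passage to the $p$-th root needs relations between derivatives with respect to the eliminated times, and these are assumed in sect.4.5 of \cite{CMM}.

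Much more is now known for $p=2$. Dubrovin, Liu, Yang and Zhang \cite{DLYZ} proved that the even Hermitian model is a product of two shifted generating functions of cubic Hodge integrals. Gisonni, Grava and Ruzza \cite{GGR} related these factors to the Laguerre ensemble. Yang and Zagier \cite[Theorem 4]{YZ} turned the result into an exact identity with ${\cal Z}_2$. For $p>2$, $\Z$ is known from GKM in Miwa variables (see \cite{GJYZ} for a recent account) and from a scaling limit of a Gaussian model with a tuned source \cite{BH}. We know of no proof of (\ref{lim}) for $p>2$, and of no exact identity behind it.

In the present paper we prove the following for all $p\geq2$. Let $\omega=e^{2\pi i/p}$.

{\bf (A)} At finite $N$ the reduced CMM is a product of $p$ integrals over a half-line. Up to normalization they are values of one function $\tau(n,t)$ at $p$ shifted values of the zero-times $n$.

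{\bf (B)} With no limit taken,
\begin{equation}\label{main}
\tau(n,t)=e^{Q(n,t)+P(n)}\,\Z[T(n,t)],
\end{equation}
\begin{equation}\label{T}
kT_k(n,t)=\sum_{a=1}^p\omega^{-ak}\Big(n_a+\sum_{l\geq1}\frac{(k/p)_l}{(l-1)!}\,t_{a,l}\Big).
\end{equation}
Here $(x)_l=x(x+1)\cdots(x+l-1)$, $Q$ is an explicit quadratic form, and $P$ is a polynomial of degree at most two which does not depend on $t$.

{\bf (C)} Formula (\ref{lim}) holds in the Kazakov variables of \cite{CMM}, with an error estimate.

The main result is (B); its precise meaning is given in sect.4.2. Several ingredients are borrowed. Star-shaped contours and the orbifold factorization of {\it one}-matrix models appear in \cite{CHPS}. Our half-line weights are those of the multiple Laguerre polynomials of the first kind \cite{ABV}. Comparing constraints is also the strategy used for $p=2$, and re-expanding one global current at different points is the idea of \cite{AMM}.

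The paper is organized as follows. In sect.2 we define the integrals and derive their $W$-constraints. In sect.3 we prove (A) and compute the Taylor series of the factors. Sect.4 contains the change of variables, the one- and two-matrix examples, and the proofs of (B) and (C). Sect.5 is a short conclusion.

\section{Conformal multi-matrix models}

In the one-matrix model with an even potential, the substitution $x=u^2$ produces two weights on the half-line, $x^{-1/2}$ and $x^{1/2}$. We first set up the corresponding objects for general $p$.

Let $e_1,\ldots,e_p$ be orthonormal vectors. As in \cite{CMM}, we use the screening charges with roots $e_a-e_p$, $a<p$, so there are $p-1$ species of eigenvalues. The potentials are
\begin{equation}\label{V}
V_a(x)=\sum_{k\geq1}t_{a,k}x^k,\qquad t_{a,k}=c\,\delta_{a,p}\delta_{k,1}+s_{a,k},\qquad a=1,\ldots,p.
\end{equation}
Here $c>0$ and the $s_{a,k}$ are formal variables. We write $t^*$ for the point $s=0$. The reduced CMM is
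\begin{equation}\label{Zred}
\red_N(t)=\int\Delta(u)\prod_{a<p}\frac{\Delta(u_a)}{N_a!}\prod_{i=1}^{N_a}e^{(V_a-V_p)(u_{a,i}^p)}\,du_{a,i},
\end{equation}
where $\Delta(u)$ is the Vandermonde determinant of all the variables and $\Delta(u_a)$ is that of species $a$.

Ref.\cite{CMM} prescribes a star of $p$ rays for the contours but leaves the weights of the rays open. We integrate species $a$ over
\begin{equation}\label{star}
\Gamma_a=\sum_{j=0}^{p-1}\omega^{-ja}\,[0,\omega^j\infty).
\end{equation}
The weights add up to zero. Hence $\Gamma_a$ has no boundary at the origin and is an admissible contour for a screening charge. For $p=2$ it is the real line.

Next, put $\rho_b=b-(p+1)/2$ for $b=1,\ldots,p$, and let $\nu=(\nu_1,\ldots,\nu_p)$ be any permutation of $\rho/p$. The half-line model with $m_a$ eigenvalues of species $a$ is
\begin{equation}\label{half}
\tau^\nu_m(t)=\int_{x>0}\Delta(x)\prod_{a<p}\frac{\Delta(x_a)}{m_a!}\prod_{i=1}^{m_a}x_{a,i}^{\nu_a-\nu_p}e^{(V_a-V_p)(x_{a,i})}\,dx_{a,i}.
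\end{equation}
The exponents are non-integers greater than $-1$, so every Taylor coefficient in $s$ is a convergent integral. The zero-times are
\begin{equation}\label{n}
n_a=m_a+\nu_a\quad(a<p),\qquad n_p=\nu_p-\sum_{a<p}m_a .
\end{equation}
Throughout the paper $\sum_{a=1}^pn_a=0$.

Introduce $\gamma_{a,0}=n_a$, $\gamma_{a,k}=kt_{a,k}$, and the currents
\begin{equation}\label{J}
\J_a(y)=\sum_{k\geq0}\gamma_{a,k}y^{k-1}+D_a(y),\qquad D_a(y)=\sum_{k\geq1}y^{-k-1}\frac{\p}{\p t_{a,k}}.
\end{equation}
Currents with different $a$ commute. Their elementary symmetric polynomials $\sigma_d(\J)$ are the usual $W$-generators. Below $[y^j]f$ is the coefficient of $y^j$ in the expansion of $f$ at $y=\infty$.

{\it The integral $\Phi=\tau^\nu_m$ satisfies the discrete $W$-constraints}
\begin{equation}\label{W}
[y^{-d-k}]\,\sigma_d(\J(y))\,\Phi=\delta_{k,0}\,\sigma_d(\rho/p)\,\Phi,\qquad 1\leq d\leq p,\quad k\geq0.
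\end{equation}

This is the standard screening argument, and it goes as follows. Let $\mu$ be the integrand of (\ref{half}). Extend the integral to negative powers of each $x_{a,i}$ by the rule $\int x^{\beta-1}e^{-cx}dx=\Gamma(\beta)c^{-\beta}$. Since $\beta$ is never an integer, this is well defined and annihilates total derivatives.

The operator $\prod_b(\xi+\J_b(y))$ inserts into the integral the function
\[
E(y)=\prod_{b=1}^p\big(\xi+j_b(y)\big),\qquad
j_b(y)=V_b'(y)+\frac{\nu_b}{y}+\sum_{a,i}\frac{\delta_{ab}-\delta_{pb}}{y-x_{a,i}}.
\]
Fix $x=x_{a,i}$ and write
\[
j_a=A(y)+\frac1{y-x},\qquad j_p=B(y)-\frac1{y-x},\qquad H(y)=\prod_{b\neq a,p}\big(\xi+j_b(y)\big).
\]
Then $\p_x\log\mu=A(x)-B(x)$. The principal part of $\mu E$ at $y=x$ is
\[
\mu\left[\frac{(B-A)(x)H(x)-H'(x)}{y-x}-\frac{H(x)}{(y-x)^2}\right]=-\frac{\p}{\p x}\,\frac{\mu H(x)}{y-x}.
\]
The simple poles of $H(x)$ at the eigenvalues of the other species are cancelled by the zeros of $\mu$. So this term integrates to zero.

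What is left of $E$ is a Laurent polynomial in $y$ at each order in $s$. In the coefficient of $\xi^{p-d}$, its most singular term at $y=0$ is $\sigma_d(\nu)y^{-d}$. This proves (\ref{W}).

\section{Integrability and factorization}

In subsect.3.1 we write both integrals as determinants, which gives the factorization and a bilinear equation. In subsect.3.2 we expand the factors in characters and continue them to complex $n$.

\subsection{Determinant representation}

Expanding the Vandermonde determinants, as in sect.3.1 of \cite{CMM}, we get
\begin{equation}\label{det}
\red_N=\det\int_{\Gamma_a}u^{i+l}e^{(V_a-V_p)(u^p)}du,\qquad
\tau^\nu_m=\det\int_0^\infty x^{i+l+\nu_a-\nu_p}e^{V_a-V_p}dx.
\end{equation}
The rows are labelled by $i=0,1,\ldots$ The columns are labelled by the pairs $(a,l)$ with $0\leq l<N_a$, respectively $0\leq l<m_a$.

{\it Let $N_a=pm_a$, and put $\nu^{(j)}_a=\rho_{a-j}/p$ with the index taken modulo $p$. Then}
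\begin{equation}\label{fact}
\red_N(t)=\pm\prod_{j=0}^{p-1}\tau_m^{\nu^{(j)}}(t).
\end{equation}

Indeed, (\ref{star}) gives
\[
\int_{\Gamma_a}u^kf(u^p)\,du=\int_0^\infty x^{(k+1)/p-1}f(x)\,dx\qquad\mbox{if }k+1\equiv a\pmod p,
\]
and zero otherwise. The rows $i=pi'+j$ therefore meet only the columns $l=pl'+l_0$, where $l_0\equiv a-1-j$ and $0\leq l_0<p$. So the matrix splits into $p$ square blocks, each with $m_a$ columns of species $a$. In block $j$ the exponent of $x$ is $i'+l'+a/p-1$ for $a>j$, and $i'+l'+a/p$ for $a\leq j$. In both cases it equals $i'+l'+\nu^{(j)}_a-\nu^{(j)}_p$, and (\ref{fact}) follows. Note that $\sum_j\nu^{(j)}=0$.

We also need a Hirota equation. Put $\p_a=\p/\p t_{a,1}$. In the second determinant (\ref{det}), $\p_a$ with $a<p$ raises $l$ by one in the last column of species $a$. Likewise $-\p_p$ raises $i$ by one in the last row. The three-term Pl\"ucker relation (the Desnanot--Jacobi identity if $b=p$) gives
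\begin{equation}\label{hir}
\p_a\p_b\log\tau(n)=\pm\frac{\tau(n+\alpha)\,\tau(n-\alpha)}{\tau(n)^2},\qquad\alpha=e_a-e_b,\quad a\neq b.
\end{equation}
Here $\tau(n)$ stands for $\tau^\nu_m$, and the sign depends only on $\alpha$.

\subsection{Character representation}

At $s=0$ the entries of the determinant are $\Gamma(i+\beta)c^{-i-\beta}$. The columns correspond to
\[
\beta_{a,r}=n_a-\nu_p+1-r,\qquad r=1,\ldots,m_a.
\]
The ratio $\Gamma(i+\beta)/\Gamma(\beta)$ is a monic polynomial of degree $i$ in $\beta$. Hence
\begin{equation}\label{base}
\tau^\nu_m(t^*)=\pm\,c^{-(n^2-\nu^2)/2}\,\Delta(\beta)\prod_{a,r}\Gamma(\beta_{a,r}),
\end{equation}
where $n^2=\sum_{a=1}^pn_a^2$, and similarly for $\nu^2$.

Now expand the $s$-dependence by the Cauchy formula. We use Schur polynomials normalized by $\exp\sum_{k,i}s_kx_i^k=\sum_R\chi_R(s)\chi_R(x)$. Inserting $\chi_{R_a}(x_a)$ raises $\beta_{a,r}$ by the row length $R_{a,r}$. Let $\ell_a$ be the number of rows of $R_a$.

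Adding the box $(i,j)$ to $R_a$ multiplies $\Gamma(\beta)c^{-\beta}$ by $(n_a+j-i-\nu_p)/c$. It also changes the Vandermonde factors which involve the unshifted $\beta_{b,r}$, $r>\ell_b$. Their product telescopes:
\[
\prod_{r=\ell_b+1}^{m_b}\frac{n_a-n_b+j-i+r}{n_a-n_b+j-i+r-1}=\frac{n_a+j-i-\nu_b}{n_a-n_b+j-i+\ell_b}.
\]
Therefore $\tau^\nu_m(t)/\tau^\nu_m(t^*)$ equals
\begin{equation}\label{Phi}
\begin{split}
\Phi(n,t)={}&\sum_{R_1,\ldots,R_{p-1}}\frac{\Delta(\{n_a+R_{a,r}-r\})}{\Delta(\{n_a-r\})}\\
&\times\prod_{a<p}\Bigg[\frac{\chi_{R_a}(s_a-s_p)}{c^{|R_a|}}\prod_{(i,j)\in R_a}\frac{\prod_{b=1}^p(n_a+j-i-\rho_b/p)}{\prod_{b=1}^{p-1}(n_a-n_b+j-i+\ell_b)}\Bigg].
\end{split}
\end{equation}
The two Vandermonde determinants run over the pairs $(a,r)$ with $r\leq\ell_a$. A term with $\ell_a>m_a$ vanishes because of the box $(m_a+1,1)$, as it should.

Thus every Taylor coefficient of $\Phi$ is a rational function of $n$. It is the same for all permutations $\nu$, and its poles lie on the hyperplanes $n_a-n_b\in\mathbb Z$, $a\neq b$. The points (\ref{n}) are Zariski dense. So this rational continuation is unique, and {\it $\Phi(n,t)$ satisfies (\ref{W}) identically in $n$}.

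The normalization is expressed through the Barnes function, $G(z+1)=\Gamma(z)G(z)$. In (\ref{base}) the $\Gamma$-functions of species $a$ give a constant times $G(1+n_a-\nu_p)$. The differences within species $a$ give $\pm G(1+n_a-\nu_a)$. For two species $a<b$, put $\eta=\nu_b-\nu_a$. The reflection formula for $\Gamma$ gives
\[
\begin{split}
\prod_{l=0}^{m_a-1}\prod_{l'=0}^{m_b-1}(l'-l+\eta)={}&(-1)^{m_a(m_a-1)/2}\Big(\frac{\sin\pi\eta}{\pi}\Big)^{m_a}\\
&\times\frac{G(1+n_a-\nu_b)\,G(1+n_b-\nu_a)}{G(1-\eta)\,G(1+n_b-n_a)}.
\end{split}
\]
Accordingly we define, for complex $n$,
\begin{equation}\label{tau}
\tau(n,t)=c^{-(n^2-\nu^2)/2}\,\frac{\prod_{a<p}\prod_{b=1}^pG(1+n_a-\rho_b/p)}{\prod_{a<b<p}G(1+n_b-n_a)}\;\Phi(n,t).
\end{equation}

At the points (\ref{n}) this is the integral $\tau^\nu_m$, up to two $t$-independent factors: the exponential of an affine function of $m$, and a sign of the form $(-1)^{{\rm quadratic}}$. These affect only the sign in (\ref{hir}). At $t=t^*$ both sides of (\ref{hir}) are rational in $n$, so (\ref{hir}) holds for the function (\ref{tau}) at $t=t^*$ and all $n$.

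By (\ref{fact}), up to factors of the same kind, the reduced CMM is
\begin{equation}\label{prod}
\red(n,t)=\prod_{j=0}^{p-1}\tau(n+\nu^{(j)},t),\qquad n_a=N_a/p\quad(a<p).
\end{equation}
This is statement (A). We take (\ref{prod}) as the definition of $\red$ at complex $n$.

\section{Exact correspondence and double-scaling limit}

\subsection{Results for the continuum theory}

We use three known facts about $\Z=e^F$, $F=\sum_{g\geq0}F_g$. The times $T_k$ are unshifted, so the topological point has $T_{p+1}\neq0$ and all the other times equal to zero.

{\it Genus expansion.} By the dilaton equation and the dimension constraint, $F_g$ is a sum of multiples of the monomials
\begin{equation}\label{dim}
T_{k_1}\cdots T_{k_l}\,T_{p+1}^{2-2g-l},\qquad\sum_i(k_i-p-1)=(p+1)(2g-2),
\end{equation}
with $k_i\neq p+1$ and $k_i$ not divisible by $p$. In addition $F_1$ contains the term $-\frac{p-1}{24}\log T_{p+1}$.

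{\it $W$-constraints.} Let $z=w^p$ and
\[
J(w)=\sum_{k\geq1}kT_kw^{k-1}dw+\nabla(w),\qquad\nabla(w)=\sum_{k\geq1}w^{-k-1}dw\,\frac{\p}{\p T_k}.
\]
At distinct points, $\Z^{-1}J(w_1)\cdots J(w_d)\Z$ is the sum, over all partitions of $\{1,\ldots,d\}$, of products of the connected functions
\begin{equation}\label{K}
\begin{split}
K_1(w)&=\sum_kkT_kw^{k-1}dw+\nabla(w)F,\\
K_l(w_1,\ldots,w_l)&=\nabla(w_1)\cdots\nabla(w_l)F+\delta_{l,2}\frac{dw_1dw_2}{(w_1-w_2)^2},\qquad l\geq2.
\end{split}
\end{equation}
The constraints state that, for $1\leq d\leq p$,
\begin{equation}\label{E}
{\cal E}_d=\sum_{1\leq a_1<\cdots<a_d\leq p}\Z^{-1}J(\omega^{a_1}w)\cdots J(\omega^{a_d}w)\Z
\end{equation}
has the form $f(z)\,dz^d$ with no negative powers of $z$ in $f$. See \cite{FKN,AvM} and \cite[Theorem 1.1]{BM}. In these generators it is the case $(r,s)=(p,p+1)$ of \cite{BBCCN}.

{\it KP hierarchy} \cite{GKM,AvM}. We need only the confluent Fay identity, valid for every KP $\tau$-function:
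\begin{equation}\label{fay}
K_2(w,w')=\frac{dw\,dw'}{(w-w')^2}\,\frac{\Z[T+v]\,\Z[T-v]}{\Z[T]^2},\qquad v_k=\frac{w^{-k}-w'^{-k}}{k}.
\end{equation}

\subsection{On the proper variables}

We identify the two spectral parameters by the M\"obius map $z=1-1/y$. The twist point $z=0$ goes to $y=1$, and $z=\infty$ goes to the end $y=0$ of the half-line. Near $y=\infty$ the $p$ branches of $w$ are
\begin{equation}\label{wa}
w_a(y)=\omega^a(1-1/y)^{1/p},\qquad a=1,\ldots,p.
\end{equation}
Define the differential
\begin{equation}\label{Om}
\Omega(w)=-\sum_{b=1}^p\sum_{l\geq0}\gamma_{b,l}\,[y^{-l}]\frac{dw}{w-w_b(y)}.
\end{equation}
The coefficient of each $\gamma_{b,l}$ is rational in $w$. The finite poles of $\Omega$ are at $w^p=1$, and $\Omega=O(dw/w^2)$ at infinity because $\sum n_b=0$. Expanding at $w=0$ we find $\Omega=\sum kT_kw^{k-1}dw$, with $T_k$ given by (\ref{T}).

The quadratic form is
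\begin{equation}\label{Q}
Q=\frac12\sum_{a,b=1}^p\sum_{k,l\geq0}\gamma_{a,k}\gamma_{b,l}\,[y^{-k}y'^{-l}]\,L_{ab},\qquad
L_{ab}=\log\frac{w_a(y)-w_b(y')}{(1/y'-1/y)^{\delta_{ab}}}.
\end{equation}
The constant term of $L_{ab}$ is replaced here by its real part. This is $\log|\omega^a-\omega^b|$ for $a\neq b$ and $-\log p$ for $a=b$.

To find the expansion point we use the sum
\begin{equation}\label{sum}
\sum_{j=1}^{p-1}\frac{\omega^{jk}}{1-\omega^j}=\rho_k,\qquad k=1,\ldots,p.
\end{equation}
It holds because its value at $k=p$ is $(p-1)/2$ and consecutive values differ by one. Put
\begin{equation}\label{crit}
n^*_a=\frac1{p(1-\omega^a)}\quad(a<p),\qquad n^*_p=-\frac{p-1}{2p}.
\end{equation}
Then (\ref{T}) and (\ref{sum}) give $kT_k(cn^*,t^*)=c\lfloor k/p\rfloor$. So $T_1,\ldots,T_{p-1}$ vanish at this point and $T_{p+1}$ does not.

From now on
\[
c=1/\hbar,\qquad n=(n^*+\delta)/\hbar,\qquad\sum_a\delta_a=0,\qquad{\cal R}=\mathbb C[[\delta]]((\hbar)).
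\]
Both sides of (\ref{main}) can be expanded in these variables.

On the continuum side, (\ref{dim}) allows only finitely many monomials in $F_g$ with a given number of factors $T_1,\ldots,T_{p-1}$. Hence $F(T(n,t))$ is a well-defined element of ${\cal R}[[s]]$, plus a multiple of $\log\hbar$. For the same reason $\nabla(w_1)\cdots\nabla(w_l)F$ is, at each order in $\hbar,\delta,s$, a {\it polynomial} in the $1/w_i$ times $\prod dw_i/w_i$, and it vanishes as any $w_i\to\infty$. Facts (\ref{E}) and (\ref{fay}) hold order by order after this substitution.

On the discrete side, the numbers $n^*_1,\ldots,n^*_{p-1}$ are distinct and have real part $1/2p$. So the coefficients of $\Phi$ have convergent Laurent expansions in $\hbar$. The Barnes functions in (\ref{tau}) have Stirling expansions as $\hbar\to+0$. All these expansions are uniform for small $\delta$. The terms $\hbar^{-2}\log\hbar$ cancel, since $p\sum_{a<p}n_a^2-\sum_{a<b<p}(n_a-n_b)^2=n^2$.

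We can now state (B) precisely.

{\it For every $p\geq2$ there is a polynomial $P(n)$ of degree at most two, with numerical coefficients, such that
\begin{equation}\label{B}
\log\tau(n,t)=Q(n,t)+\sum_{g\geq0}F_g(T(n,t))+P(n)
\end{equation}
in ${\cal R}[[s]]+\mathbb C\log\hbar$. For each monomial of positive degree in $s$, the sum over genera converges for small $\hbar$ and $\delta$. Its sum is the rational function of $n$ and $c$ given by (\ref{Phi}).}

For $p>2$ the point $n^*$ is complex. This is already so in \cite{CMM}, where the zero-times are complex when only $T_{p+1}$ is switched on. But each genus component of a coefficient of $\log\Phi$ is rational in $n$, with poles only at $n_a=n_b$. So (\ref{B}) also continues the corresponding derivatives of $F_g$ to distinct positive $n_1,\ldots,n_{p-1}$. There they give the large-$N$ expansion of the correlators of the convergent integrals (\ref{half}).

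\subsection{The one- and two-matrix examples}

Before the proof we look at what (\ref{B}) says at $t=t^*$. Define $b_g(r)$ by
\[
\frac1{4\sinh(x/2)\sinh(x/2r)}=\sum_{g\geq0}b_g(r)\,x^{2g-2}.
\]
The terms of negative degree in the Stirling series of $\log G(1+z)$ are those of $(4\sinh^2(\p_z/2))^{-1}\log z$. Also $\sum_be^{-\rho_bx/p}=\sinh(x/2)/\sinh(x/2p)$. Hence, on the family $kT_k=ck/p+\sum_a\omega^{-ak}n_a$ and for every $g\geq2$,
\begin{equation}\label{Fg}
F_g=-(2g-3)!\Big[b_g(p)\sum_{a<p}n_a^{2-2g}-b_g(1)\sum_{a<b<p}(n_a-n_b)^{2-2g}\Big].
\end{equation}

{\it The one-matrix model.} For $p=2$, eq.(\ref{T}) reads
\[
T_{2k+1}=\frac{n_2-n_1}{2k+1}+\frac12\sum_{l\geq1}\binom{k+l-1/2}{l-1}(t_{2,l}-t_{1,l}).
\]
Up to normalization this is the substitution of \cite{YZ}. At $n_1=c/4$, eq.(\ref{Fg}) with $b_2(2)=53/15360$ gives $F_2=-53/(960c^2)$.

To compare, Witten's times $(2k+1)!!\,T_{2k+1}$ at this point are $c,6c,45c,420c$ for $k=1,\ldots,4$. The genus two intersection numbers $\langle\tau_4\rangle=1/1152$, $\langle\tau_2\tau_3\rangle=29/5760$ and $\langle\tau_2^3\rangle=7/240$ give the same value:
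\[
c^2F_2=-\frac{420}{1152}+\frac{29\cdot270}{5760}-\frac{7\cdot216}{1440}=-\frac{53}{960}.
\]

{\it The two-matrix model.} For $p=3$, up to a quadratic polynomial in $n$, eq.(\ref{B}) gives
\[
F_0=\tfrac32\big(n_1^2\log n_1+n_2^2\log n_2\big)-\tfrac12(n_2-n_1)^2\log(n_2-n_1),
\]
where $n_a=cn^*_a+(\omega^aT_1+2\omega^{2a}T_2)/3$. At $T_1=T_2=0$ we find $\p_{T_1}^2\p_{T_2}F_0=-2/c$ and $\p_{T_2}^3F_0=0$. These are the values required by the string equation with $4T_4=c$ and by (\ref{dim}).

\subsection{The general case}

Put $\tilde\tau(n,t)=e^{Q}\Z[T(n,t)]$. We show that $\tilde\tau$ solves the discrete constraints (\ref{W}). We then show that these constraints fix the dependence on $t$, and that the bilinear equation fixes the dependence on $n$.

\medskip
{\it From continuum to discrete constraints.} For any series $f$ in $1/y$ we have
\[
D_a(y)\sum_l\gamma_{a,l}\,[y^{-l}]f=-f'(y).
\]
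Applying this to (\ref{T}), (\ref{Om}) and (\ref{Q}) gives three identities:
\begin{align}
dy\,D_a(y)T_k&=w_a^{-k-1}dw_a,\label{i1}\\
dy\,D_a(y)\Omega(w)&=\frac{dw\,dw_a}{(w-w_a)^2},\label{i2}\\
\Omega(w_a(y))&=\Big(\sum_{k\geq0}\gamma_{a,k}y^{k-1}+D_a(y)Q\Big)dy.\label{i3}
\end{align}
To get (\ref{i3}), write
\[
\frac{\Omega(w_a(y))}{dy}=-\sum_{b,l}\gamma_{b,l}\,[y'^{-l}]\,\p_y\big(L_{ab}+\delta_{ab}\log(1/y'-1/y)\big).
\]
The first term gives $D_aQ$. For the second, use $-\p_y\log(1/y'-1/y)=\sum_{l\geq0}y^{l-1}y'^{-l}$.

By (\ref{i1}) and (\ref{i3}), $\tilde\tau^{-1}\J_a(y)\tilde\tau\,dy=K_1(w_a(y))$. By (\ref{i1}) and (\ref{i2}), acting on this with further operators $D_b$, with distinct indices $b\neq a$, produces the higher functions (\ref{K}). Summing over partitions and over the indices, we get
\begin{equation}\label{key}
\tilde\tau^{-1}\sigma_d(\J(y))\,\tilde\tau={\cal E}_d/dy^d,
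\end{equation}
with the right side expanded at $y=\infty$.

At each order in $\hbar,\delta,s$, the right side of (\ref{key}) is rational in $w$ and invariant under $w\to\omega w$. So it is a rational function of $y$. Its poles can lie only over $w^p=1$, $w=0$ and $w=\infty$, that is, at $y=\infty,1,0$. The continuum constraints say that there is no pole at $y=1$. It is therefore a Laurent polynomial in $y$.

It remains to find its behaviour at $y=0$, where $w\to\infty$. Measured in units of $dw/w$, all the terms of (\ref{K}) tend to zero there, except the contractions
\[
\frac{d(\omega^aw)\,d(\omega^bw)}{(\omega^aw-\omega^bw)^2}=\frac{\omega^{a+b}}{(\omega^a-\omega^b)^2}\Big(\frac{dw}w\Big)^2.
\]
Since $dw/w=dy/(py(y-1))$, we obtain
\begin{equation}\label{cd}
\frac{{\cal E}_d}{dy^d}=\frac{C_d}{(-py)^d}+O(y^{1-d}),\qquad
C_d=\sum\prod_{\{a,b\}}\frac{\omega^{a+b}}{(\omega^a-\omega^b)^2}.
\end{equation}
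The sum runs over all $d$-element subsets of $\{1,\ldots,p\}$ and all their pairings. In particular $C_d=0$ for odd $d$.

Consider the matrix with entries $M_{ab}=\omega^a/(\omega^a-\omega^b)$ and $M_{aa}=0$. Put $x_a=\omega^a$. In any principal minor of $M$, the cycles of length at least three on a given support cancel. Indeed, inserting a point $x_0$ between consecutive points $x_i,x_j$ of a cycle multiplies the product of the factors $1/(x_i-x_j)$ by
\[
\frac1{x_i-x_0}-\frac1{x_j-x_0},
\]
and these multipliers sum to zero around the cycle. A 2-cycle contributes $-M_{ab}M_{ba}=\omega^{a+b}/(\omega^a-\omega^b)^2$.

Thus $C_d$ is the sum of the principal $d\times d$ minors of $M$. The matrix $M$ is circulant, and by (\ref{sum}) its eigenvalues are $\rho_1,\ldots,\rho_p$, as in \cite{CP}. Hence $C_d=\sigma_d(\rho)$. Together, (\ref{key}) and (\ref{cd}) are exactly the constraints (\ref{W}) for $\tilde\tau$.

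This computation explains the contours (\ref{star}). They produce at the origin precisely the momentum $\rho/p$ which the twisted vacuum carries.

\medskip
{\it Uniqueness.} We claim that (\ref{W}) has at most one solution in ${\cal R}[[s]]$ equal to $1$ at $s=0$.

Set $\deg s_{a,k}=k$ and write $\J_a=c\,\delta_{a,p}+\hat\J_a$. Then
\[
\sigma_d(\J)=c\,\sigma_{d-1}(\hat\J_1,\ldots,\hat\J_{p-1})+\sigma_d(\hat\J_1,\ldots,\hat\J_p).
\]
The coefficient of $y^{-j-l}$ in a product of $j$ currents $\hat\J$ lowers the degree by $l$.

Suppose that two solutions differ. Let $\varphi\neq0$ be the component of lowest degree in their difference; it is a polynomial of positive degree. The constraints with $d\geq2$ and with $d=1$ give, for all $l\geq1$ and $1\leq j\leq p-1$,
\[
[y^{-j-l}]\,\sigma_j(\hat\J_1,\ldots,\hat\J_{p-1})\,\varphi=0,\qquad\sum_{a=1}^p\frac{\p\varphi}{\p s_{a,l}}=0.
\]
Let $\varphi_0$ be the coefficient of the lowest power of $\hbar$ in $\varphi$. Since $n=O(1/\hbar)$, the leading order of the first equation is
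\[
\sum_{a<p}\sigma_{j-1}\big(\{n^*_b+\delta_b\}_{b<p,\,b\neq a}\big)\frac{\p\varphi_0}{\p s_{a,l}}=0.
\]
Up to sign, the determinant of this system is the Vandermonde determinant of the $n^*_b+\delta_b$, $b<p$. It is invertible in $\mathbb C[[\delta]]$. So $\varphi_0$ does not depend on $s_{a,l}$ for $a<p$, and by the second equation it does not depend on $s_{p,l}$ either. This contradicts the positivity of its degree.

Comparing the two solutions we have found, we conclude that
\begin{equation}\label{norm}
\Phi(n,t)=\tilde\tau(n,t)/\tilde\tau(n,t^*).
\end{equation}
This proves (\ref{B}), with its convergence statement, in all positive degrees in $s$.

\medskip
{\it The zero-times.} By (\ref{norm}), the difference $P=\log\tau-\log\tilde\tau$ does not depend on $s$. We must show that it is a polynomial of the stated kind.

Let $\alpha=e_a-e_b$. By (\ref{T}), the shift $n\to n+\alpha$ is the shift $T\to T+v$ of (\ref{fay}) with $w=\omega^a$, $w'=\omega^b$. These values may be substituted, by the polynomiality noted in sect.4.2.

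We showed above that $D_a(y)D_b(y')\log\tilde\tau\,dy\,dy'=K_2(w_a(y),w_b(y'))$. Take the coefficient of $y^{-2}y'^{-2}$ and apply (\ref{fay}):
\[
\p_a\p_b\log\tilde\tau=-\frac1{p^2|\omega^a-\omega^b|^2}\,\frac{\Z[T+v]\,\Z[T-v]}{\Z[T]^2}
=-\frac{\tilde\tau(n+\alpha)\,\tilde\tau(n-\alpha)}{\tilde\tau(n)^2}.
\]
The last step uses the constant terms of $L_{ab}$. By (\ref{norm}) the left side equals $\p_a\p_b\log\tau$. Comparison with (\ref{hir}) at $t=t^*$ gives
\[
P(n+\alpha)+P(n-\alpha)-2P(n)\in i\pi\mathbb Z.
\]

The second difference is $\p_\alpha^2(1+\p_\alpha^2/12+\cdots)$, where the derivative $\p_\alpha$ in $n$ is of order $\hbar$. The bracket is invertible and acts as the identity on constants. So $\p_\alpha^2P$ is a numerical constant for every root $\alpha$. The tensors $\alpha\otimes\alpha$ span the symmetric square of the hyperplane $\sum n_a=0$. Hence the Hessian of $P$ in $n$ is a numerical matrix.

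Finally, at $t=t^*$ both $\log\tau$ and $\log\tilde\tau$ are sums of terms homogeneous in $(n,c)$, of degrees $2,1,0,-1,\ldots$, with a logarithm allowed in degree zero. Their $c$-derivatives are the coefficients of $s_{p,1}$. For $\tau$ this is clear at the points (\ref{n}) and extends by rationality. These coefficients agree by (\ref{norm}).

So each homogeneous part of $P$ is a function of $n$ alone. The part of degree two has a constant Hessian and is a quadratic form. Every other part has zero Hessian and is affine, so it vanishes unless its degree is $1$ or $0$. This completes the proof of (\ref{B}).

\subsection{On the reduced partition function and its continuum limit}

Combining (\ref{prod}) and (\ref{B}), and using $\sum_j\nu^{(j)}=0$, we get
\begin{equation}\label{exact}
\red(n,t)=C^p\,e^{p(Q(n,t)+P(n))}\prod_{j=0}^{p-1}\Z\big[T(n+\nu^{(j)},t)\big]
\end{equation}
with a numerical constant $C$. This is the exact form of (\ref{lim}). It also shows where the $p$-th root comes from: there are $p$ copies of $\Z$, which differ only by finite shifts of the zero-times.

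We now take the limit. Write $X_k$ for the Kazakov variables and $\ep$ for the scaling parameter; they are called $T_k$ and $a$ in sect.4.4 of \cite{CMM}. Up to the normalization of the discrete times, their definition is
\begin{equation}\label{kaz}
\sum_{a=1}^p\omega^{-ai}\gamma_{a,l}=p\sum_{r\geq l}\frac{(-1)^{r-l}\,\Gamma(r+1+i/p)}{(r-l)!\,\Gamma(l+i/p)}\,\ep^{-r-i/p}X_{pr+i},
\end{equation}
for $1\leq i<p$ and $l\geq0$. The sums $\sum_at_{a,k}$ drop out of the integrals, and we keep them fixed.

Take $\hbar=\ep^{(p+1)/p}$. The point $(cn^*,t^*)$ then corresponds to
\[
X^0_{p+i}(\ep)=\frac{\ep^{(i-1)/p}}{p+i}\qquad(1\leq i<p),
\]
with all the other $X_k$ equal to zero. As $\ep\to0$ this tends to the topological point $X^0(0)$. Statement (C) is the following.

{\it As $\ep\to+0$, every Taylor coefficient at $X^0(\ep)$ of
\begin{equation}\label{C}
\frac1p\log\red-Q-P-\log C-\frac{p^2-1}{24p}\log\ep
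\end{equation}
equals the corresponding coefficient of $\log\Z[X]$ at $X^0(0)$, up to $O(\ep^{1/p})$.}

To prove it, insert (\ref{kaz}) into (\ref{T}). The Chu--Vandermonde formula gives, with $\theta=i/p$,
\[
\sum_{l=0}^r\frac{(h+\theta)_l}{l!}\,\frac{(-1)^{r-l}\,\Gamma(r+1+\theta)}{(r-l)!\,\Gamma(l+\theta)}=(r+\theta)\binom hr.
\]
Hence $T_k=\ep^{-k/p}X'_k$, where
\begin{equation}\label{tri}
(ph+i)X'_{ph+i}=\sum_{r=0}^h\binom hr\ep^{h-r}(pr+i)X_{pr+i}.
\end{equation}
The monomials (\ref{dim}) are invariant under $T_k\to\ep^{k/p}T_k$. The logarithm in $F_1$ produces the term with $\log\ep$. So by (\ref{B}), the expression (\ref{C}), with $\log\tau(n,t)$ in place of $\frac1p\log\red-\log C$, has the expansion $\sum_gF_g(X')$.

At $X=X^0(\ep)$ we have $kX'_k=\lfloor k/p\rfloor\,\ep^{(k-p-1)/p}$. By (\ref{dim}) and (\ref{tri}), the derivative $\p_{X_{k_1}}\cdots\p_{X_{k_l}}F_g(X')$ at this point is a number times $\ep^{\kappa/p}$, where
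\[
\kappa=(p+1)(2g-2+l)-\sum_ik_i.
\]
A term with $r<h$ in (\ref{tri}) uses up a positive part of $\kappa$. So does each insertion of a background time $X'_k$ with $k>p+1$. Therefore the number is zero when $\kappa<0$. When $\kappa=0$ neither can occur, and the number is the derivative of $F_g(X)$ at $X^0(0)$. All the remaining terms are $O(\ep^{1/p})$.

The shift $n\to n+\nu^{(j)}$ changes only $X_1,\ldots,X_{p-1}$, by amounts $O(\ep^{i/p})$. It adds only terms with positive powers of $\ep$.

These formal estimates are true estimates. Each $X_k$ enters finitely many discrete times, with coefficients that are powers of $\ep$. The expansions of sect.4.2 are asymptotic to all orders and uniform in $\delta$. So they may be differentiated and evaluated at $\delta=\hbar\nu^{(j)}$. Averaging over $j$ gives (\ref{C}), and with it (\ref{lim}).

\section{Conclusion}

For all $p$, the continuum limit is not needed to obtain the $(p,q)$-series from conformal matrix models. The discrete and the continuum $W$-constraints are expansions of the same rational differentials at two different points. The reduced model is a product of $p$ copies of $\Z$ already before the limit. The double-scaling limit only removes the shifts $\nu^{(j)}$ and the triangular terms in (\ref{tri}). In particular, every $p$-spin intersection number can be read off from the Barnes functions in (\ref{tau}) and finitely many terms of the sum (\ref{Phi}).

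Our statements concern $\Z$ as a series around its topological point, to all genera and in all the times. We have not discussed its non-perturbative completions at the other $(p,q)$ points.

We have also treated only $SL(p)$. Continuum constraints are available for the $D$ and $E$ series \cite{BM}, and we expect the passage to discrete constraints to carry over. The rational formula (\ref{Phi}) and the uniqueness argument, however, use special features of $SL(p)$. Identifying the resulting solutions with integrals in the $D$ and $E$ cases is left open here.

\begin{thebibliography}{99}
\bibitem{FKN} M. Fukuma, H. Kawai, R. Nakayama, Int. J. Mod. Phys. A6 (1991) 1385.
\bibitem{GKM} S. Kharchev, A. Marshakov, A. Mironov, A. Morozov, A. Zabrodin, Nucl. Phys. B380 (1992) 181.
\bibitem{AvM} M. Adler, P. van Moerbeke, Commun. Math. Phys. 147 (1992) 25.
\bibitem{FSZ} C. Faber, S. Shadrin, D. Zvonkine, Ann. Sci. \'Ec. Norm. Sup\'er. 43 (2010) 621.
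\bibitem{CMM} S. Kharchev, A. Marshakov, A. Mironov, A. Morozov, S. Pakuliak, {\it Conformal matrix models as an alternative to conventional multi-matrix models}, Nucl. Phys. B404 (1993) 717.
\bibitem{MMM} A. Marshakov, A. Mironov, A. Morozov, Phys. Lett. B265 (1991) 99.
\bibitem{MMMM} Yu. Makeenko, A. Marshakov, A. Mironov, A. Morozov, Nucl. Phys. B356 (1991) 574.
\bibitem{DLYZ} B. Dubrovin, S.-Q. Liu, D. Yang, Y. Zhang, {\it Hodge--GUE correspondence and the discrete KdV equation}, arXiv:1612.02333.
\bibitem{GGR} M. Gisonni, T. Grava, G. Ruzza, {\it Laguerre ensemble: correlators, Hurwitz numbers and Hodge integrals}, arXiv:1912.00525.
\bibitem{YZ} D. Yang, D. Zagier, {\it Mapping partition functions}, arXiv:2308.03568.
\bibitem{GJYZ} S. Guo, C. Ji, C. Yang, Q. Zhang, {\it Generalized Kontsevich model, topological recursion, and $r$-spin theory}, arXiv:2605.02643.
\bibitem{BH} E. Br\'ezin, S. Hikami, {\it Intersection numbers of Riemann surfaces from Gaussian matrix models}, JHEP 10 (2007) 096.
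\bibitem{CHPS} C. Cordova, B. Heidenreich, A. Popolitov, S. Shakirov, {\it Orbifolds and exact solutions of strongly-coupled matrix models}, arXiv:1611.03142.
\bibitem{ABV} A. Aptekarev, A. Branquinho, W. Van Assche, Trans. Amer. Math. Soc. 355 (2003) 3887.
\bibitem{AMM} A. Alexandrov, A. Mironov, A. Morozov, {\it M-theory of matrix models}, hep-th/0605171.
\bibitem{BM} B. Bakalov, T. Milanov, {\it $W$-constraints for the total descendant potential of a simple singularity}, Compos. Math. 149 (2013) 840.
\bibitem{BBCCN} G. Borot, V. Bouchard, N. Chidambaram, T. Creutzig, D. Noshchenko, {\it Higher Airy structures, $W$ algebras and topological recursion}, arXiv:1812.08738.
\bibitem{CP} F. Calogero, A. Perelomov, Linear Algebra Appl. 25 (1979) 91.
\end{thebibliography}

\end{document}
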